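\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\G}{\mathcal G}
\newcommand{\dmax}{d_{\max}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Soc}{Soc}

\title[Separating Sylows and bounding Dehornoy's class]{Separating Sylows and bounding Dehornoy's class for set-theoretical solutions of the Yang--Baxter equation}
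\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove Feingesicht's conjectured bound: Dehornoy's class of a cycle set of size $n$ is at most the largest product of distinct positive integers with sum $n$. The bound was also conjectured to be sharp. We show that it is attained exactly when $n\leq 12$ or $n\in\{14,19,21\}$, and that the logarithm of the largest class is asymptotic to $\sqrt{n\log n}$. These results come from one inequality relating the size of a cycle set to the classes of all its Sylows. We also show that an indecomposable cycle set has class at most $n^2$.
\end{abstract}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
The study of set-theoretical solutions of the Yang--Baxter equation goes back to a question of Drinfeld (\cite{drinfeld}). The finite involutive non-degenerate solutions, singled out in \cite{etingof}, correspond to Rump's finite cycle sets (\cite{rump}). Dehornoy (\cite{rcc}) attached to a cycle set of size $n$ an integer $d$, its class, together with a quotient of order $d^n$ of the structure group, the germ, which plays the role of a Coxeter group. Feingesicht (\cite{fein}) showed that the germ is a Zappa--Sz\'ep product of germs of cycle sets of prime-power class, its Sylows. Write $\dmax(n)$ for the largest class of a cycle set of size $n$, and put
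\[
a_n=\max\{n_1\cdots n_k\mid 1\leq n_1<\dots<n_k,\ n_1+\dots+n_k=n\}.
\]
From the enumeration of \cite{enumeration} he found that $\dmax(n)=a_n$ for $n\leq 10$, and he proposed the following.

\begin{conj*}[\cite{fein}]
Every cycle set of size $n$ has class at most $a_n$, and this bound is sharp.
\end{conj*}

The inequality is proved in \cite{fein} for square-free cycle sets with abelian permutation group. Castelli and Ram\'irez (\cite{castelli}) extended it to further families, including all cycle sets with abelian permutation group. For arbitrary cycle sets, the bounds we know of are $(n^2)!$ (\cite{rcc}), $n!$ (\cite{fein}) and $24^{(n-1)/3}$ (\cite{castelli}).

The Sylows of a cycle set are all defined on the same $n$ points, so the decomposition of \cite{fein} does not by itself prevent their classes from being large simultaneously. Our main result says that each of them uses up its own share of the points. For a prime $p$ and $k\geq1$ put
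\[
c(p)=p,\qquad c(p^{2k})=p^{k+1},\qquad c(p^{2k+1})=p^{k+1}+p^k,
\]
with the single exception $c(16)=10$. For any positive integer $d$, let $d_p$ be its $p$-part and put $c(d)=\sum_{p\mid d}c(d_p)$. We prove (Theorem \ref{main} and Corollary \ref{sharp}):

\begin{thm*}
A cycle set of size $n$ and class $d$ satisfies $c(d)\leq n$. Conversely, if $d$ is divisible neither by $32$ nor by the cube of an odd prime, there is a cycle set of class $d$ of every size $n\geq\max(c(d),1)$.
\end{thm*}

This settles both halves of the conjecture (Theorem \ref{conj} and Corollary \ref{asym}):

\begin{thm*}
We have $\dmax(n)\leq a_n$ for all $n$, with equality if and only if $n\leq12$ or $n\in\{14,19,21\}$. Moreover $\log\dmax(n)\sim\sqrt{n\log n}$, so that $\dmax(n)=a_n^{o(1)}$.
\end{thm*}

A second conjecture recorded in \cite{fein} predicts that $d\leq n$ for indecomposable cycle sets. We do not settle it, but we obtain a polynomial bound (Theorem \ref{indec}):

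\begin{thm*}
An indecomposable cycle set of size $n$ has class at most $n^2$.
\end{thm*}

Besides standard facts on braces and soluble groups, the proof of $c(d)\leq n$ uses a theorem of Dietzel (\cite{dietzel}), recalled as Theorem \ref{dietzel}.

Section 1 gathers what we need on braces and on the diagonal map. In Section 2 we construct a subgroup of the permutation group which retains the class and allows the $n$ points to be shared out among the primes. In Section 3 we bound the share of each prime from below and draw the consequences. Section 4 deals with indecomposable cycle sets.

\section{Preliminaries}
In this section we express the class as a cycle length times the order of a permutation, and we study that permutation in an extreme case. All sets and groups are finite, and permutations act on the left. We write $\St_H(s)$ for the stabilizer of $s$ in $H$, and $X/H$ for the set of $H$-orbits in $X$.

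\subsection{Cycle sets and braces}
\begin{defi}[\cite{rump}]
A cycle set is a non-empty set $S$ with an operation $*$ whose left multiplications $\psi(s)\colon t\mapsto s*t$ are bijective and which satisfies
\[(s*t)*(s*u)=(t*s)*(t*u).\]
Its permutation group $\G$ is generated by the $\psi(s)$. It is indecomposable if $\G$ is transitive.
\end{defi}

We fix a cycle set $S$ of size $n$ and put $\sigma_s=\psi(s)^{-1}$. The diagonal map $T\colon s\mapsto s*s$ is bijective (\cite{rump}). The group $\G$ is a brace (\cite{rump07,brace}): it carries an abelian group law $+$, with the same neutral element, such that $ab=a+\lambda_a(b)$ for a morphism $\lambda\colon(\G,\cdot)\to\operatorname{Aut}(\G,+)$. The $\sigma_s$ generate $(\G,+)$, and $\lambda_b(\sigma_s)=\sigma_{b(s)}$. On the socle $\Soc(\G)=\ker\lambda$ the two laws agree. We write $kb$ for additive multiples, $b^k$ for powers, and $o(b)$ for the multiplicative order.

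By \cite[Theorem G]{lebed}, Dehornoy's class $d$ of $S$ is the least common multiple of the additive orders of the $\sigma_s$, that is, the exponent of $(\G,+)$. The additive order of $\sigma_s$ depends only on the $\G$-orbit of $s$.

The following two rules are immediate from $ab=a+\lambda_a(b)$:
\begin{align}
\lambda_h(b)=b\quad&\Longrightarrow\quad b^{-1}hb=\lambda_b^{-1}(h),\label{fix}\\
ab=ba\quad&\Longrightarrow\quad\lambda_a(b)-b=\lambda_b(a)-a.\label{comm}
\end{align}

The relation $\sigma_s=\sigma_t$ is a congruence on $S$. The quotient cycle set is the retraction $\Ret(S)$, and $S$ is retractable if $|\Ret(S)|<n$ (\cite{etingof,rump}).

\subsection{Dehornoy's class and the diagonal map}\label{diag}
Fix an integer $u\geq1$ and put $\alpha_x=u\sigma_x$ and $\tau=T^u$. For $b\in\G$ and $x\in S$ we have
\begin{equation}\label{add}
b+\alpha_x=b\,\alpha_{b^{-1}(x)}.
\end{equation}
Induction on $k$, first for $u=1$ and then in general, gives the formulas of \cite{lebed,fein}:
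\begin{equation}\label{line}
(k\alpha_x)^{-1}(x)=\tau^k(x),\qquad k\alpha_x=\alpha_x\alpha_{\tau(x)}\cdots\alpha_{\tau^{k-1}(x)}.
\end{equation}
The operation $x\star y=\alpha_x^{-1}(y)$ satisfies $(x\star y)\star(x\star z)=(\alpha_x+\alpha_y)^{-1}(z)$, so it defines a cycle set, with diagonal map $\tau$. This is the cabling of \cite{lebed}. The Sylows of \cite{fein} are obtained for $u=d/d_p$.

\begin{lem}\label{order}
Let $m$ be the length of the cycle of $\tau$ through $s$, and let $\gamma=m\alpha_s$. Then $\gamma$ fixes $s$, we have $\gamma^k=k\gamma$ for all $k$, and the additive order of $\alpha_s$ is $m\cdot o(\gamma)$.
\end{lem}
\begin{proof}
By \eqref{line}, $k\alpha_s$ fixes $s$ if and only if $m\mid k$. So $m$ divides the additive order of $\alpha_s$, and $\lambda_\gamma(\gamma)=\gamma$. The latter gives $\gamma^k=k\gamma$.
\end{proof}

\begin{lem}\label{ret}
Suppose that $S$ is indecomposable and that $\Ret(S)$ has size $n'$ and class $d'$. Then $d$ divides $d'n/n'$.
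\end{lem}
\begin{proof}
By \eqref{line}, $d'\sigma_s$ acts trivially on $\Ret(S)$, so it lies in $\Soc(\G)$. The socle is normal, so its orbits have a common size $q$. They refine the fibres of $S\to\Ret(S)$, so $q$ divides $n/n'$. The socle is abelian, so it induces a regular group on each orbit, and its exponent divides $q$. Hence $qd'\sigma_s=0$.
\end{proof}

\subsection{Full cycles}
\begin{thm}[Dietzel, \cite{dietzel}]\label{dietzel}
Let $C$ be a cycle set whose size $m>1$ is a prime power and whose diagonal map is an $m$-cycle. If $m\neq4$, then $C$ is retractable.
\end{thm}
More precisely, it is shown in \cite{dietzel} that some iterated retraction of $C$ has size $1$ or, when $m$ is even, size $1$ or $4$. For even $m$, the proof given there includes computer checks in sizes $8$ and $16$.

We write $\Phi(H)$ for the Frattini subgroup of a $p$-group $H$. It is the intersection of the kernels of the morphisms $H\to\mathbb F_p$.

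\begin{prop}\label{full}
In the setting of Lemma \ref{order}, let $C$ be the cycle of $\tau$ through $s$. Suppose that $\Gamma=\langle\alpha_x\mid x\in C\rangle$ is a $p$-group which stabilizes $C$. Then:
\begin{enumerate}
\item $\gamma$ fixes $C$ pointwise;
\item if $m>2$, then $\gamma\in\Phi(\Gamma)$.
\end{enumerate}
\end{prop}
\begin{proof}
The cycle set $(C,\star)$ has size $m$, its diagonal map is an $m$-cycle, and its permutation group is a transitive $p$-group.

(i) By \eqref{line}, it suffices to show that any cycle set with these properties has class dividing $m$. This is clear for $m=1$. For $m\neq1,4$ it follows by induction from Theorem \ref{dietzel} and Lemma \ref{ret}, as the properties pass to the retraction. For $m=4$ the permutation group has order at most $8$. If the class did not divide $4$, the additive group would be cyclic of order $8$, generated by each $\sigma_x$. The non-trivial element $4\sigma_x$ would then be independent of $x$, and so would fix every $x$. This is absurd.

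(ii) Let $\chi\colon\Gamma\to\mathbb F_p$ be a morphism and put $f(x)=\chi(\alpha_x)$. By \eqref{line} we have $\chi(\gamma)=\sum_{x\in C}f(x)$, and by \eqref{add}
\begin{equation}\label{rel}
f(x)+f(x\star y)=f(y)+f(y\star x)\qquad(x,y\in C).
\end{equation}

Suppose that $m\neq4$. The retraction classes of $C$ are blocks of size greater than $1$ for the cyclic $p$-group generated by $\tau|_C$. So $x$ and $\zeta(x)$ lie in the same class, where $\zeta=\tau^{m/p}$. For $y=\zeta(x)$, \eqref{rel} becomes $f(x)+f(\zeta\tau(x))=f(\zeta(x))+f(\tau(x))$. Thus $f(\zeta(x))-f(x)$ is a constant $\varepsilon$. Summing over the cycles of $\zeta$ gives $\chi(\gamma)=\frac mp\binom p2\varepsilon$, which is $0$ because $m>2$.

Suppose that $m=4$ and $\chi(\gamma)\neq0$. Both $f$ and $f+1$ satisfy \eqref{rel}, and one of them is the indicator function of a point $x$. There are exactly two points $y\neq x$ with $x\star y\neq x$, and for both \eqref{rel} gives $y\star x=x$. The group $\Gamma$ preserves a partition $C=\{x,x'\}\sqcup\{y_1,y_2\}$. So for both of these points $\alpha_y$ fixes $x$ and $x'$. As $y\star y\neq y$, the two points are $y_1$ and $y_2$, and $\tau$ stabilizes $\{y_1,y_2\}$. This is impossible for a $4$-cycle.
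\end{proof}

\section{Separating the Sylow subgroups}
The goal of this section is to attach to each prime $p$ a weight $\omega_p$, in such a way that $\sum_p\omega_p\leq n$. The obstacle is that a soluble group may use the same points for several primes, as the affine group of $\mathbb F_p$ does. We remove it by passing to a subgroup of $\G$.

\subsection{A normal series}
For a set of primes $\pi$, the $\pi$-primary component $\G_\pi$ of $(\G,+)$ is $\lambda$-invariant, so it is a Hall $\pi$-subgroup of $(\G,\cdot)$. In particular $\G$ is soluble (\cite{etingof}). For $H\leq\G$ put $H_\pi=H\cap\G_\pi$. As usual, $p'$ is the set of primes other than $p$.

\begin{defi}
A subgroup $H\leq\G$ is split if $H_p$ is a Sylow $p$-subgroup of $H$ for every $p$. In that case $H_\pi$ is a Hall $\pi$-subgroup of $H$ for every $\pi$.
\end{defi}

\begin{lem}\label{split}
Every subgroup of $\G$ has a split conjugate. If $H$ is split, then so are its normal subgroups and its subgroups containing some $H_{p'}$.
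\end{lem}
\begin{proof}
By theorems of P.~Hall (\cite[Chapter I, \S4]{doerk}), a Hall system of a subgroup of a soluble group extends to one of the group, and all Hall systems of the group are conjugate. This gives the first statement. A Sylow subgroup meets a normal subgroup in a Sylow subgroup. Finally, if $H_{p'}\leq L\leq H=H_pH_{p'}$, then $L=L_pH_{p'}$.
\end{proof}

The primes dividing $|\G|$ are those dividing $d$. For each of them, choose $s_p\in S$ such that $d_p$ divides the additive order of $\sigma_{s_p}$. After moving $s_p$ in its orbit, we may assume that $\St_\G(s_p)$ is split. Let $\Lambda(p)\subseteq\G_p$ be the additive group generated by $(d/d_p)\sigma_{s_p}$. It has order $d_p$.

\begin{prop}\label{series}
There exist a subgroup $D\leq\G$ and normal subgroups $D=K_0>K_1>\dots>K_r=1$ of $D$ such that:
\begin{enumerate}
\item $D$ is split and, for every $p\mid d$, $\St_D(s_p)$ is split and $\Lambda(p)\subseteq D$;
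\item each $D/K_i$ acts faithfully on $S/K_i$;
\item each $K_{i-1}/K_i$ has prime-power order.
\end{enumerate}
\end{prop}
\begin{proof}
The group $\G$ satisfies (i). Let $D$ be a minimal subgroup satisfying (i). Call a normal subgroup $K'$ of $D$ closed if $D/K'$ acts faithfully on $S/K'$. The trivial subgroup is closed, and we build the series from the bottom.

Let $K'\neq D$ be closed, and let $N/K'$ be a minimal normal subgroup of $D/K'$. It is a $p$-group for some $p$. Let $K$ be the kernel of the action of $D$ on $S/N$. Then $K$ contains $N$ and has the same orbits, so $K$ is closed. It remains to show that $K/K'$ is a $p$-group, that is, that $M=K_{p'}K'$ equals $K'$.

Both $K$ and $\St_K(s_p)$ are split by Lemma \ref{split}. Put $Q=\St_K(s_p)_{p'}$. Since $K=N\St_K(s_p)$, the index of $QK'$ in $K$ is a power of $p$. Hence $QK'=M$.

Let $b\in\Lambda(p)$ and $h\in Q$. As $h$ fixes $s_p$, we have $\lambda_h(b)=b$. By \eqref{fix}, $b^{-1}hb=\lambda_b^{-1}(h)$ lies in $K\cap\G_{p'}=K_{p'}$. So $b$ normalizes $M$.

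The normalizer $N_D(M)$ therefore contains $\Lambda(p)$. It also contains $D_{p'}$, and with it the sets $\Lambda$ attached to the other primes. By Lemma \ref{split} it satisfies (i), so it equals $D$. Now $M/K'$ is a normal $p'$-subgroup of $K/K'$, and the orbits of $K$ on $S/K'$ have $p$-power size. So $M$ acts trivially on $S/K'$. As $K'$ is closed, $M=K'$.
\end{proof}

\begin{rmk}
Fixed points of Sylow subgroups of $\G$ are turned into normalizers in a similar way in \cite{dpt}, for indecomposable cycle sets of size $p^2$.
\end{rmk}

\subsection{Weights}
We fix $D$ and the $K_i$. For an orbit $\Omega$ of $D$ on $S$, put $b_i=|\Omega/K_i|$, so that $b_0=1$ and $b_r=|\Omega|$. The fibres of $\Omega/K_i\to\Omega/K_{i-1}$ are orbits of $K_{i-1}/K_i$, and they all have size $b_i/b_{i-1}$.

\begin{defi}
The pair $(\Omega,i)$ is a $p$-level if $b_i/b_{i-1}$ is a power of $p$ other than $1$. Its module is the $D$-module
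\[
V(\Omega,i)=\begin{cases}\mathbb Q[\Omega/K_i]&\text{if }b_{i-1}=1,\\ \ker\big(\mathbb Q[\Omega/K_i]\to\mathbb Q[\Omega/K_{i-1}]\big)&\text{otherwise,}\end{cases}
\]
and its weight is $\dim V(\Omega,i)$. We denote by $\omega_p(\Omega)$ the total weight of the $p$-levels of $\Omega$, and we put $\omega_p=\sum_\Omega\omega_p(\Omega)$.

An orbit $\Omega$ is $p$-headed if $b_i=|\Omega|_p$ for some $i$. The set $\Omega/K_i$ is then its head.
\end{defi}

Every level has weight at least $2$. If $|\Omega|>1$, the weights of all the levels of $\Omega$ add up to $|\Omega|$. Thus
\begin{equation}\label{sum}
\sum_p\omega_p\leq n.
\end{equation}

\begin{lem}\label{orbit}
Let $q=|\Omega|_p>1$. If $\Omega$ is $p$-headed, then $\omega_p(\Omega)=q$. Otherwise $\omega_p(\Omega)\geq q+q/p$, and even $\omega_p(\Omega)\geq2q$ when $p=2$ and $q\geq4$.
\end{lem}
\begin{proof}
Let $q_1,\dots,q_k$ be the successive ratios $b_i/b_{i-1}$ at the $p$-levels of $\Omega$. At the $j$-th of them, write $b_{i-1}=\beta_jq_1\cdots q_{j-1}$. The $\beta_j$ are prime to $p$ and non-decreasing, and
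\[
\omega_p(\Omega)=\varepsilon+\sum_{j=1}^k\beta_jq_1\cdots q_{j-1}(q_j-1),
\]
where $\varepsilon=1$ if $\beta_1=1$ and $\varepsilon=0$ otherwise. The orbit is $p$-headed exactly when $\beta_k=1$, and the formula then gives $q$. Put $\beta=3$ if $p=2$, and $\beta=2$ otherwise. If $\beta_1>1$ the formula gives at least $\beta(q-1)$. If $\beta_1=1<\beta_k$ it gives at least $q+(\beta-1)(q-q/p)$. Both numbers satisfy the stated bounds.
\end{proof}

For a $p$-group $H$, let $\Phi^t(H)$ be the $t$-th iterated Frattini subgroup, and let $\phi(H)$ be the least $t$ with $\Phi^t(H)=1$. If $H$ is transitive on more than one point, then $\Phi(H)$ is not, since it lies in a maximal subgroup containing a point stabilizer. In particular $\Phi^k(H)$ acts trivially on every $H$-orbit of size at most $p^k$.

\begin{lem}\label{level}
Let $H\leq D$ be a $p$-group and let $1\leq t\leq\phi(H)$. There is a $p$-level $(\Omega,i)$ such that $\Phi^{t-1}(H)$ lies in $K_{i-1}$ and acts non-trivially on $\Omega/K_i$. Its module $V$ satisfies
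\[
\dim V^{\Phi^t(H)}-\dim V^{\Phi^{t-1}(H)}\geq p^t-p^{t-1}.
\]
If $t=1$, it also satisfies $\dim V^{\Phi(H)}\geq p$.
\end{lem}
\begin{proof}
Choose $i$ such that $\Phi^{t-1}(H)$ lies in $K_{i-1}$ but not in $K_i$. By Proposition \ref{series}, $K_{i-1}/K_i$ is a $p$-group and $\Phi^{t-1}(H)$ moves a point $x$ of some $\Omega/K_i$. So $(\Omega,i)$ is a $p$-level.

For $j<t$, the normal subgroup $\Phi^j(H)$ has no fixed point in the $H$-orbit of $x$. Each of its orbits there therefore splits into at least $p$ orbits of $\Phi^{j+1}(H)$. So on $\Omega/K_i$ the group $\Phi^t(H)$ has at least $p^{t-1}(p-1)$ more orbits than $\Phi^{t-1}(H)$. Both act trivially on $\Omega/K_{i-1}$, and the first inequality follows.

If $t=1$, then $H$ stabilizes each fibre of $\Omega/K_i\to\Omega/K_{i-1}$. The $p$-group $\Phi(H)$ is intransitive on such a fibre, whose size is a power of $p$, so it has at least $p$ orbits there. Thus $\dim V^{\Phi(H)}$ is at least $p$ if $b_{i-1}=1$, and at least $b_{i-1}(p-1)\geq p$ otherwise.
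\end{proof}

\begin{cor}\label{weights}
Let $H\leq D$ be a non-trivial $p$-group.
\begin{enumerate}
\item We have $p^{\phi(H)}\leq\omega_p$.
\item Suppose that $H$ is cyclic of order $\ell$ and induces a group of order $\ell_0$ on the head of a $p$-headed orbit $O$. Then $\omega_p-\omega_p(O)$ is at least $\ell-\ell_0$, and it is at least $\ell$ if $\ell_0=1$.
\item We have $p^{\phi(H)}\leq\prod_\Omega|\Omega|_p$.
\item If $p=2$, then $|H|\leq2^{\omega_2}$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) Filter the direct sum of the modules of all $p$-levels by the fixed spaces of the $\Phi^t(H)$. Lemma \ref{level} gives $\omega_p\geq p+\sum_{t=2}^{\phi(H)}(p^t-p^{t-1})$.

(ii) If $\ell_0<p^t\leq\ell$, then $\Phi^{t-1}(H)$ acts trivially on the head of $O$, so the level given by Lemma \ref{level} does not belong to $O$. Argue as in (i), using these $t$ and the levels outside $O$.

(iii) If $\Phi^t(H)\leq K_{i-1}$, then $\Phi^{t+k}(H)\leq K_i$, where $p^k$ is the largest $p$-part of $b_i/b_{i-1}$ over all orbits. Apply this for $i=1,\dots,r$.

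(iv) A $2$-subgroup of the symmetric group of degree $q$ has order at most $2^{q-1}$. So if $K_{i-1}/K_i$ is a $2$-group, its order is at most $\prod_\Omega2^{b_i-b_{i-1}}$. Multiply over these $i$.
\end{proof}

\section{Bounding Dehornoy's class}
Our aim is now to prove that $\omega_p\geq c(d_p)$, and to deduce the results on $\dmax$.

\subsection{The weight of a prime}
Fix a prime $p\mid d$. We use the notation of \S\ref{diag} with $u=d/d_p$ and $s=s_p$. Thus $C$ is the cycle of $\tau$ through $s$, $m=|C|$ and $\gamma=m\alpha_s$. With $\ell=o(\gamma)$, Lemma \ref{order} gives
\[d_p=m\ell.\]
Put $P=D_p$. Let $O$ be the $D$-orbit of $s$, let $Y$ be its $P$-orbit, and put $y=|Y|$. As $D$ and $\St_D(s)$ are split, $y=|O|_p$. As $\Lambda(p)\subseteq P$, \eqref{line} shows that $C\subseteq Y$ and that $P$ contains all multiples of the $\alpha_x$ with $x\in C$. In particular $m\leq y$, and Proposition \ref{full} applies when $m=y$. If $O$ is $p$-headed, the Sylow subgroup $P$ is transitive on its head, which is therefore isomorphic to $Y$ as a $P$-set.

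\begin{lem}\label{basic}
Suppose that $m,\ell>1$. Then:
\begin{enumerate}
\item $\omega_p\geq\max(y,\ell)$;
\item if $m=y>2$, then $\omega_p\geq p^{\phi(P)}\geq p\ell$;
\item if $O$ is $p$-headed, then $\omega_p\geq y+\ell-y/p$;
\item if $O$ is $p$-headed and $m=y$, then $\omega_p\geq y+\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Lemma \ref{orbit} and Corollary \ref{weights}(i) give (i). In (ii), Proposition \ref{full}(ii) shows that $\Phi(P)$ contains the element $\gamma$ of order $\ell$, and Corollary \ref{weights}(i) applies. Since $\gamma$ fixes $s$, it has order at most $y/p$ on $Y$. If $m=y$, it is trivial on $Y$ by Proposition \ref{full}(i). So (iii) and (iv) follow from Corollary \ref{weights}(ii).
\end{proof}

These inequalities will suffice unless $d_p\in\{4,8,16\}$. The next two lemmas treat the configurations that they miss.

\begin{lem}\label{two}
Suppose that $p=2$, $m=y=2$ and $\ell\in\{2,4,8\}$. Then $\omega_2\geq\ell+2$.
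\end{lem}
\begin{proof}
Assume that $\omega_2\leq\ell+1$. By Lemma \ref{basic}(iv), $O$ is not $2$-headed. So it has a single $2$-level $(O,i)$, at which $b_{i-1}=\beta\geq3$ is odd and $b_i=2\beta$. This level has weight $\beta$.

Let $w=\gamma^{\ell/2}=\ell\alpha_s$. Lemma \ref{level}, applied to $\langle w\rangle$, gives a $2$-level $(\Omega,j)$ such that $w$ lies in $K_{j-1}$ and acts non-trivially on $\Omega/K_j$. Then $\gamma$ has order $\ell$ on $\Omega/K_j$, so $|\Omega/K_j|\geq\ell$.

Suppose that $\Omega\neq O$. Then $\omega_2(\Omega)\leq\ell-2$, so $\Omega$ is not $2$-headed. By Lemma \ref{orbit} this forces $\ell=8$ and $|\Omega|_2=2$, and then $\omega_2(\Omega)=5$. As $\omega_2\leq9$, there is no third orbit of even size. This contradicts Corollary \ref{weights}(iii) for $\langle\gamma\rangle$.

Hence $(\Omega,j)=(O,i)$, and $\ell\leq2\beta$. We have $\beta\leq\omega_2\leq9$. If $\beta=9$, then $\ell=8$ and $O$ is the only orbit of even size, which again contradicts Corollary \ref{weights}(iii). So $\beta$ is a prime, and $\beta\geq5$ if $\ell=8$.

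Let $R=D_{2'}$, so that $D=PR=RP$. Given $h\in R$ and $b\in P$, write $hb=b'h'$ with $b'\in P$ and $h'\in R$. Comparing the $2$-primary components in $h+\lambda_h(b)=b'+\lambda_{b'}(h')$ gives $\lambda_h(b)=b'\in P$. Since $O=R(Y)=R(C)$, we get $\alpha_x\in P$ for all $x\in O$. By \eqref{add}, the additive group $A$ generated by these $\alpha_x$ is contained in $P$. Its exponent is $2\ell$.

Let $R_0=\{h\in R\mid\lambda_h(w)=w\}$. For $h\in R_0$, \eqref{fix} gives $w^{-1}hw\in R$, so $h^{-1}w^{-1}hw\in R\cap K_{i-1}\subseteq K_i$. Thus $R_0$ commutes with $w$ on $O/K_i$. Now $w$ stabilizes the $\beta$ two-point fibres of $O/K_i\to O/K_{i-1}$. It is trivial on the fibre containing the class of $s$, but not on all fibres. So $R_0$ is not transitive on $O/K_{i-1}$. The Hall subgroup $R$ is transitive on this set of odd prime size $\beta$, so $\beta$ divides $[R:R_0]$.

The elementary abelian group $\ell A$ therefore has at least $\beta$ non-zero elements. Its rank $\rho$ is at least $2$, and at least $3$ if $\ell=8$. Then $|P|\geq|A|\geq(2\ell)^\rho$, which is at least $2^4$, $2^6$, $2^{12}$ for $\ell=2,4,8$ respectively. But $|P|\leq2^{\ell+1}$ by Corollary \ref{weights}(iv), a contradiction.
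\end{proof}

\begin{lem}\label{sixteen}
Suppose that $d_p=16$ and $m,\ell>1$. Then $\omega_2\geq10$.
\end{lem}
\begin{proof}
Assume that $\omega_2\leq9$. By Lemmas \ref{basic}(i) and \ref{two}, $y$ is $4$ or $8$.

\emph{Case $y=4$.} Here $(m,\ell)$ is $(2,8)$ or $(4,4)$. In both cases $\phi(P)\geq3$, using Lemma \ref{basic}(ii) for the second. By Corollary \ref{weights}(iii) there is another orbit of even size. So $\omega_2(O)\leq7$, and by Lemma \ref{orbit} the orbit $O$ is $2$-headed, of weight $4$. Lemma \ref{basic}(iii) now excludes $(2,8)$, so $m=\ell=4$.

The group $\Phi^2(P)$ is trivial on the head of $O$. So Lemma \ref{level} with $t=3$ gives a $2$-level $(\Omega,i)$ with $\Omega\neq O$, of weight at least $4$, and with $b_i\geq8$. The total weight outside $O$ is at most $5$, so this is the only $2$-level outside $O$. It follows that $b_{i-1}$ is odd, that $b_{i-1}\geq3$, and that $b_i=2b_{i-1}$.

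By Proposition \ref{full}(i), $\gamma$ is trivial on the head of $O$. So Lemma \ref{level} applied to $\langle\gamma\rangle$ with $t=1$ gives $\gamma\in K_{i-1}$. Then $\gamma^2$ is trivial both on $\Omega/K_i$ and on the head of $O$. The same lemma gives $\gamma^2=1$, a contradiction.

\emph{Case $y=8$.} Now $O$ is $2$-headed and is the only orbit of even size. By Lemma \ref{level}, $P$ acts faithfully on $Y$. Hence $|P|\leq2^7$ and $\ell\leq4$. Proposition \ref{full}(i) excludes $m=8$, so $m=\ell=4$.

The $2$-group $P$ preserves a partition of $Y$ into halves $Y_0\ni s$ and $Y_1$, refined by a partition into four pairs. Let $z_j$ be the permutation of $Y$ which exchanges the two points of each pair in $Y_j$ and fixes the other half. The stabilizer $P^0$ of $Y_0$ in $P$ lies in a product of two dihedral groups of order $8$. The centre and the Frattini subgroup of this product are both $\langle z_0,z_1\rangle$. The permutation $z=z_1z_0$ commutes with $P$.

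If $C=Y_0$, then $\alpha_x\in P^0$ for all $x\in C$, and Proposition \ref{full}(ii) gives $\gamma\in\langle z_0,z_1\rangle$. This contradicts $\ell=4$. So there is a point $t\in C\cap Y_1$. Put $\delta=4\alpha_t$. By Lemma \ref{order}, $\gamma$ and $\delta$ are elements of $P^0$ of order $4$, fixing $s$ and $t$ respectively. So $\gamma$ is a $4$-cycle on $Y_1$, $\delta$ is a $4$-cycle on $Y_0$, and
\[z_1=\gamma^2=8\alpha_s,\qquad z_0=\delta^2=8\alpha_t.\]

Let $A$ be the additive group generated by the $\alpha_x$ with $x\in Y$. It has exponent $16$ and is stable under $\lambda_P$. We have $z=z_1+\lambda_{z_1}(z_0)\in8A$, so by \eqref{comm}
\begin{equation}\label{z}
\alpha_{z(s)}-\alpha_s=\lambda_{\alpha_s}(z)-z\in8A.
\end{equation}
Applying $\lambda_P$, we get $2\alpha_{z(x)}=2\alpha_x$ for all $x\in Y$. So $\lambda_{z_0}$ and $\lambda_{z_1}$ are trivial on $2A$, and in particular $z=z_0+z_1$. Since $z_1$ commutes with $\delta\in2A$, \eqref{comm} gives $\lambda_\delta(z_1)=z_1$. This means that $8\alpha_x=z_1$ for all $x\in Y_0$. Likewise $8\alpha_x=z_0$ for all $x\in Y_1$. Thus $\lambda_P$ permutes $z_0$ and $z_1$, and it fixes $z$. Returning to \eqref{z}, we obtain $\alpha_{z(x)}=\alpha_x$ for all $x\in Y$.

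Suppose that $C$ meets all four pairs. Then $\alpha_x\in P$ for all $x\in Y$, so $A\subseteq P$ by \eqref{add}. But $\alpha_s$ and $\alpha_t$ have additive order $16$ and $8\alpha_s\neq8\alpha_t$, so $|A|\geq2^8>|P|$.

Hence some pair has the form $\{x,\tau^k(x)\}$ with $x\in C$ and $k\in\{1,2\}$. By \eqref{line}, $b=k\alpha_x$ satisfies $\lambda_b(b)=b$, so $b^j=jb$ for all $j$. Then $o(b)=16/k\geq8$, and $b$ must be an $8$-cycle on $Y$. Yet its non-trivial power $4\alpha_x$ fixes $x$. This is the final contradiction.
\end{proof}

\begin{thm}\label{main}
A cycle set of size $n$ and class $d$ satisfies $c(d)\leq n$.
\end{thm}
\begin{proof}
By \eqref{sum}, it suffices to show that $\omega_p\geq c(d_p)$ for each $p\mid d$. Note that $c(p^e)\leq p^e$ and that $c(p^e)$ increases with $e$. If $m=1$ or $\ell=1$, then $\omega_p\geq d_p$ by Corollary \ref{weights}(i) or Lemma \ref{orbit}. So let $m,\ell>1$. By Lemma \ref{sixteen} we may assume that $d_p\neq16$.

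Let $q$ be the largest power of $p$ with $q\leq\omega_p$. By Lemma \ref{basic}(i), $m\leq y\leq q$ and $\ell\leq q$. There are three cases.

If $m\ell\leq q^2/p^2$, then $c(d_p)\leq q$ by the definition of $c$.

If $m\ell=q^2$, then $m=y=\ell=q$, and Lemma \ref{basic}(ii) forces $q=2$. Lemma \ref{two} then gives $\omega_2\geq4=c(4)$.

If $m\ell=q^2/p$, then $q\geq p^2$ and $c(d_p)=q+q/p$. The pair $(m,\ell)$ is $(q,q/p)$ or $(q/p,q)$. Suppose first that $y=q$. If $O$ is not $p$-headed, Lemma \ref{orbit} gives the bound. If it is, the bound follows from Lemma \ref{basic}(iv) for the first pair and from Lemma \ref{basic}(iii) for the second. Suppose now that $y<q$. Then $m=y=q/p$ and $\ell=q$, so Lemma \ref{basic}(ii) forces $m=2$ and $\ell=4$. Lemma \ref{two} gives $\omega_2\geq6=c(8)$.
\end{proof}

\subsection{Sharpness}
Let $g(n)$ be Landau's function, the largest order of a permutation of $n$ points. We set $g(0)=a_0=1$.

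\begin{ex}\label{examples}
Let $\rho$ be a permutation of a set $Z$. The operation $s*t=\rho(t)$ makes $Z$ a cycle set of class $o(\rho)$, by \eqref{line}.

Two more points suffice to double the class. Write $\rho=\rho_0\rho_1$ with $\rho_0^2=\rho_1^2=\mathrm{id}$. On $\{x_0,x_1\}\sqcup Z$ put
\[\psi(x_i)=(x_0\,x_1)\rho_i,\qquad\psi(z)=\mathrm{id}\quad(z\in Z).\]
The identity $\psi(s*t)\psi(s)=\psi(t*s)\psi(t)$ holds: both sides are $\psi(x_i)$ for $\{s,t\}=\{x_i,z\}$, and both are trivial for $\{s,t\}=\{x_0,x_1\}$ and for $s,t\in Z$. So this is a cycle set. Its diagonal map exchanges $x_0$ and $x_1$, and $2\sigma_{x_0}=\sigma_{x_0}\sigma_{x_1}=\rho$. By Lemma \ref{order} its class is $2\,o(\rho)$. Therefore
\begin{equation}\label{lower}
\dmax(n)\geq\max\big(g(n),2g(n-2)\big)\qquad(n\geq2).
\end{equation}
\end{ex}

\begin{cor}\label{sharp}
Let $d$ be divisible neither by $32$ nor by the cube of an odd prime, and let $n\geq1$. There is a cycle set of size $n$ and class $d$ if and only if $c(d)\leq n$.
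\end{cor}
\begin{proof}
The condition is necessary by Theorem \ref{main}. Suppose that it holds. If $8\nmid d$, then $c(d)=\sum_{p\mid d}d_p$, so some permutation of $n$ points has order $d$. If $d_2\in\{8,16\}$, then $c(d_2)=2+d_2/2$, so some permutation of $n-2$ points has order $d/2$. In both cases Example \ref{examples} applies.
\end{proof}

\subsection{The largest class}
A closed formula for $a_n$ is given in \cite{part}, from which we take the numerical values below.

\begin{thm}\label{conj}
For every $n\geq1$ we have $\dmax(n)\leq a_n$. Equality holds if and only if $n\leq12$ or $n\in\{14,19,21\}$.
\end{thm}
\begin{proof}
Let $d>1$ be an integer with $c(d)\leq n$. To each $d_p>1$ we attach a set of integers:
\[
\begin{array}{l|l}
d_p&\text{set}\\\hline
p\text{ or }p^2&\{d_p\}\\
p^{2k+1},\ k\geq1&\{p^k,p^{k+1}\}\\
16&\{2,8\}\\
2^{2k},\ k\geq3&\{2,2^{k-1},2^k\}\\
p^{2k},\ p\text{ odd},\ k\geq2&\{p^k,2p^k\}
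\end{array}
\]
Each set has sum at most $c(d_p)$ and product at least $d_p$. Its elements have largest prime factor $p$, so the sets are disjoint. Their union $\mathcal P$ has sum at most $n$ and product at least $d$. Increasing its largest element until the sum is $n$, we obtain
\begin{equation}\label{arith}
c(d)\leq n\quad\Longrightarrow\quad d\leq a_n.
\end{equation}
Together with Theorem \ref{main}, this proves the bound.

Suppose that $d=a_n$. Then $\mathcal P$ has sum exactly $n$ and product exactly $d$. The last two rows of the table cannot occur: in the first of them the sum is less than $c(d_p)$, and in the second the product exceeds $d_p$. So $\mathcal P$ consists of prime powers, at most two for each prime. It also has the largest product among sets of positive integers with sum $n$.

We have $\min\mathcal P\leq4$, since a least element $v\geq5$ could be replaced by $2$ and $v-2$. At most one integer between $\min\mathcal P$ and $\max\mathcal P$ is missing from $\mathcal P$. Indeed, if $v+1<w-1$ were the smallest and the largest missing ones, we could replace $v,w$ by them and increase the product.

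If $\max\mathcal P\leq5$, then $\mathcal P\subseteq\{2,3,4,5\}$, so $n\leq12$ or $n=14$. Otherwise $6$ is the only missing integer, and $4,5,7\in\mathcal P$. Then $3\in\mathcal P$, for otherwise $2\notin\mathcal P$ and we could replace $4,7$ by $2,3,6$. Also $8\notin\mathcal P$: if $2\in\mathcal P$ it would be a third power of $2$, and if $2\notin\mathcal P$ we could replace it by $2,6$. So $\mathcal P$ is $\{3,4,5,7\}$ or $\{2,3,4,5,7\}$, and $n$ is $19$ or $21$.

Conversely, for $n=1,\dots,12,14,19,21$ the values of $a_n$ are
\[1,\ 2,\ 3,\ 4,\ 6,\ 8,\ 12,\ 15,\ 24,\ 30,\ 40,\ 60,\ 120,\ 420,\ 840.\]
They equal $2g(n-2)$ for $n\in\{6,9,11,14,21\}$ and $g(n)$ in the other cases. So they are attained by Example \ref{examples}.
\end{proof}

\begin{cor}\label{asym}
For every $n\geq1$,
\[g(n)\leq\dmax(n)\leq g(n)\,n^{(3n)^{1/3}}.\]
Consequently $\log\dmax(n)\sim\sqrt{n\log n}$ and $\dmax(n)=a_n^{o(1)}$.
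\end{cor}
\begin{proof}
Let $c(d)\leq n$. For $p\mid d$, let $q(p)$ be the largest power of $p$ not exceeding $c(d_p)$. Then $\sum q(p)\leq n$, so $\prod q(p)\leq g(n)$. If $p^3\nmid d$, then $q(p)=d_p$. If $p^3\mid d$, then $q(p)\geq p^2$ and $d_p\leq q(p)^2\leq n\,q(p)$. The number $k$ of primes of this second kind satisfies $k^3/3\leq1^2+\dots+k^2\leq n$. This gives the upper bound.

The asymptotic formula follows from Landau's theorem $\log g(n)\sim\sqrt{n\log n}$ (\cite{landau}). Finally $a_n\geq k!$ whenever $k(k+1)/2\leq n$, so $\log a_n\geq(1+o(1))\sqrt{n/2}\,\log n$.
\end{proof}

\begin{cor}\label{small}
Equality holds in \eqref{lower} for $2\leq n\leq19$. Beyond the enumerated range, the values are:
\[
\begin{array}{c|ccccccccc}
n&11&12&13&14&15&16&17&18&19\\\hline
\dmax(n)&40&60&60&120&120&168&210&280&420\\
a_n&40&60&72&120&144&180&240&360&420
\end{array}
\]
\end{cor}
\begin{proof}
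The middle row lists the right-hand side of \eqref{lower}. Let $c(d)\leq n\leq19$. If Corollary \ref{sharp} applies to $d$, its proof shows that $d\leq g(n)$ or $d\leq2g(n-2)$. Otherwise some $d_p$ is $27$, $32$ or $64$, and $c(d_p)$ is $12$, $12$ or $16$ respectively. Applying \eqref{arith} to $d/d_p$ gives $d\leq32a_{n-12}$ or $d\leq64a_{n-16}$. For $n=12,\dots,19$ these bounds are at most $32,32,64,96,128,192,256,384$, which are below the listed values.
\end{proof}

\begin{rmk}
We do not know whether equality holds in \eqref{lower} for all $n$. The first open case is $n=20$, where Theorem \ref{main} allows the class $480$ and \eqref{lower} gives $420$.
\end{rmk}

\section{Indecomposable cycle sets}
When $\G$ is transitive, the argument of Proposition \ref{series} bounds each of the two factors in Lemma \ref{order} by $n$.

Recall that the system normalizer of a Hall system of a soluble group is the intersection of the normalizers of its Hall $r'$-subgroups, over all primes $r$. System normalizers are nilpotent and conjugate to each other, and a surjective morphism maps them onto system normalizers (\cite[Chapter I, \S5]{doerk}).

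\begin{thm}\label{indec}
Let $S$ be an indecomposable cycle set of size $n$ and class $d$. Then $d=m\ell$ for some integers $m\mid n$ and $\ell\leq n$. In particular $d\leq n^2$.
\end{thm}
\begin{proof}
Choose $s$ with $\St_\G(s)$ split. Let $m$ be the length of the cycle of $T$ through $s$, and put $\gamma=m\sigma_s$ and $\ell=o(\gamma)$. Then $d=m\ell$ by Lemma \ref{order}. For $p\mid d$, the cycle of $T^{d/d_p}$ through $s$ has length $m_p$. By \eqref{line} it lies in the $\G_p$-orbit of $s$, whose size is the $p$-part of $n$. Hence $m\mid n$.

As in the proof of Proposition \ref{series}, but now in $\G$ itself, we build a chain of closed normal subgroups from $1$ to $\G$. At each step $K'<K$, the group $K$ is the kernel of $\G$ on $S/N$, where $N/K'$ is a minimal normal subgroup of $\G/K'$. Thus $N/K'$ is an elementary abelian $p$-group, and the orbits of $K$ on $S/K'$ have a common size $p^k$. The product of these sizes over all steps is $n$. So it suffices to show that every $\delta\in\langle\gamma\rangle\cap K$ has order at most $p^k$ modulo $K'$.

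Let $r$ be a prime and write $\delta=\delta_1\delta_2$, where $\delta_1$ and $\delta_2$ are the $r$-part and the $r'$-part of $\delta$. The two laws agree on $\langle\gamma\rangle$, so $\delta_2\in K_{r'}$ and $\delta_1$ is a multiple of $\sigma_s$. Put $Q=\St_K(s)_{r'}$. By \eqref{fix}, $\delta_1^{-1}Q\delta_1\leq K_{r'}$. Since $K=N\St_K(s)$, the group $K_{r'}K'$ equals $QK'$ if $r=p$ and $QN$ if $r\neq p$. In both cases it is normalized by $\delta_1$, and hence by $\delta$. So the image of $\delta$ lies in a system normalizer $E$ of $K/K'$.

The group $K/K'$ acts faithfully on $S/K'$. As $\G$ is transitive, the groups that $K/K'$ induces on its orbits are isomorphic, and hence so are the images of $E$ in them. So $E$ has the same exponent as its image on one orbit. This image is nilpotent, so its exponent is the order of one of its elements.

On that orbit $N$ induces a regular normal elementary abelian subgroup, so $K$ acts by affine maps of $\mathbb F_p^k$. An affine map is a matrix of size $k+1$ whose minimal polynomial $\mu$ vanishes at $1$. Its powers correspond to elements of $\mathbb F_p[X]/(\mu)$ with value $1$ at $X=1$, and there are at most $p^k$ of these. So $E$ has exponent at most $p^k$, as required.
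\end{proof}

\begin{rmk}
By Lemma \ref{ret}, $d$ divides $n$ for every indecomposable cycle set with an iterated retraction of size $1$. The same lemma reduces the conjecture $d\leq n$ to irretractable cycle sets. We leave that case open.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{enumeration} \"O. Akg\"un, M. Mereb and L. Vendramin, \emph{Enumeration of set-theoretic solutions to the Yang--Baxter equation}, Math. Comp. 91 (2022), 1469--1481.
\bibitem{castelli} M. Castelli and S. Ram\'irez, \emph{On uniconnected solutions of the Yang--Baxter equation and Dehornoy's class}, arXiv:2306.08664.
\bibitem{brace} F. Ced\'o, \emph{Left braces: solutions of the Yang--Baxter equation}, Adv. Group Theory Appl. 5 (2018), 33--90.
\bibitem{rcc} P. Dehornoy, \emph{Set-theoretic solutions of the Yang--Baxter equation, RC-calculus, and Garside germs}, Adv. Math. 282 (2015), 93--127.
\bibitem{dietzel} C. Dietzel, \emph{Endocabling of involutive solutions to the Yang--Baxter equation, with an application to solutions whose diagonal is a cyclic permutation}, arXiv:2504.14339.
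\bibitem{dpt} C. Dietzel, S. Properzi and S. Trappeniers, \emph{Indecomposable involutive set-theoretical solutions to the Yang--Baxter equation of size $p^2$}, arXiv:2403.18653.
\bibitem{doerk} K. Doerk and T. Hawkes, \emph{Finite Soluble Groups}, de Gruyter, Berlin, 1992.
\bibitem{part} T. Do\v{s}li\'c, \emph{Maximum product over partitions into distinct parts}, J. Integer Seq. 8 (2005).
\bibitem{drinfeld} V. G. Drinfeld, \emph{On some unsolved problems in quantum group theory}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.
\bibitem{etingof} P. Etingof, T. Schedler and A. Soloviev, \emph{Set-theoretical solutions to the quantum Yang--Baxter equation}, Duke Math. J. 100 (1999), 169--209.
\bibitem{fein} E. Feingesicht, \emph{Dehornoy's class and Sylows for set-theoretical solutions of the Yang--Baxter equation}, arXiv:2302.02652.
\bibitem{landau} E. Landau, \emph{\"Uber die Maximalordnung der Permutationen gegebenen Grades}, Arch. Math. Phys. (3) 5 (1903), 92--103.
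\bibitem{lebed} V. Lebed, S. Ram\'irez and L. Vendramin, \emph{Involutive Yang--Baxter: cabling, decomposability, and Dehornoy class}, Rev. Mat. Iberoam. 40 (2024), 623--635.
\bibitem{rump} W. Rump, \emph{A decomposition theorem for square-free unitary solutions of the quantum Yang--Baxter equation}, Adv. Math. 193 (2005), 40--55.
\bibitem{rump07} W. Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra 307 (2007), 153--170.
\end{thebibliography}
\end{document}
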